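\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gap}{\vspace{0.1in}}
\newcommand{\Hv}{{\bf 1}_{(0,\infty)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{The Minimization of Piecewise Functions: \\
Dimension-Free Local Minimization from Function Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Discontinuous objectives and constraints arise in classification, treatment learning, sparse
estimation and chance-constrained programming. A classical way to treat them is to average them against a
mollifier, at a cost in function evaluations that, in the known general bounds, grows with the number of
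variables. We show that for the Gaussian mollifier this growth can be removed altogether. Let the objective and
the constraint be arbitrary bounded measurable functions, observed only through noisy values, and let the
width $\delta$ of the mollifier be prescribed. With $(e^{R^2}/\eps)^{O(1)}$ evaluations we compute a point that,
for the averaged problem, is $\eps$-feasible and $\eps$-optimal over the surrounding ball of radius $R\delta$.
The bound depends neither on the dimension nor on the number of pieces, and it requires no sign condition or
constraint qualification. If stationarity at a width between $\delta$ and $2\delta$ is enough, then
$\eps^{-4}$ evaluations suffice for an unconstrained problem, by a method that only flips the signs of Gaussian
vectors. The exponent $4$ and the exponential dependence on $R^2$ are both unavoidable, already for a single
Heaviside composite function.
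\end{abstract}

\section{Introduction}

Discontinuous functions enter an optimization model whenever it counts something, such as misclassified
samples, selected variables or violated scenarios. Cui, Liu and Pang \cite{CLP} collected these models in one
class, built from Heaviside composite functions, and asked which kind of solution an algorithm can deliver for it.
Their answer, pseudo B-stationarity, is attained under sign conditions on the data and further regularity
assumptions. Later work introduced the sharper notion of epi-stationarity \cite{HCP} and computed local solutions
of affine problems by sequences of integer programs \cite{FLP,ZLWP}. Two difficulties remain. These results come
without polynomial complexity bounds. Moreover, the solution concepts are infinitesimal: for a piecewise constant
objective, such as an empirical classification error, almost every point is a local minimizer.
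An informative concept has to inspect a neighborhood of fixed size.

\gap

The mollifier approach of Gupal and Norkin \cite{GN} and of Ermoliev, Norkin and Wets \cite{ENW} supplies such a
concept. It replaces a function $\Phi$ on $\R^n$ by an average, in the Gaussian case
$\Phi_\delta(x)=\E\,\Phi(x+\delta Z)$, whose gradient can be sampled from values of $\Phi$. The sampled gradient has
variance of order $n$, and every general complexity bound for this approach that we know of grows polynomially
with $n$, even when $\Phi$ is Lipschitz continuous \cite{NS,LZJ,KS}. For instance, the method of \cite{KS} needs
$O(n r^{-1}\eps^{-3})$ values for Goldstein stationarity at Euclidean radius $r$. This is still of order $\sqrt n$ at
the radius $r=\delta\sqrt n$ of the mollifier. Weaker dependence on $n$ has been obtained by assuming a small
effective dimension \cite{REMBO,YYFL,MeZO}. For local minimality of a nonsmooth function itself there are strong
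negative results \cite{KPS}.

\gap

We prove that no assumption of this kind is needed, and that one can go beyond stationarity. For measurable
functions with values in $[0,1]$, the following numbers of noisy evaluations suffice in every dimension.

\gap

$\bullet$ With $(e^{R^2}/\eps)^{O(1)}$ evaluations one finds a point that is $\eps$-feasible for the averaged
problem and $\eps$-optimal among all its feasible points within distance $R\delta$ (Theorem~\ref{th:local}). This
is polynomial in $1/\eps$ for $R=O(\sqrt{\log(1/\eps)})$.

\gap

$\bullet$ With $\eps^{-4}$ evaluations, and $O(n)$ arithmetic operations for each, one finds $x$ and
$\sigma\in[\delta,2\delta]$ such that $\E\|\sigma\nabla\Phi_\sigma(x)\|^2\le\eps^2$ (Theorem~\ref{th:flip}). A variant
finds approximate Karush--Kuhn--Tucker (KKT) points in polynomial time (Theorem~\ref{th:kkt}).

\gap

Theorem~\ref{th:lower} shows that the exponent $4$ and the factor $e^{\Theta(R^2)}$ cannot be improved.

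\gap

The methods never learn a gradient, which would take order $n$ values. A step along a sampled gradient is
mostly isotropic Gaussian noise. We let this noise accumulate in the iterate and deduct its variance from that of
the mollifier. The mollifier would have added the same noise anyway, so only the small useful part of the step
affects the expected objective. The iterates may travel a Euclidean distance of order $\delta\sqrt n$.
This is why there is no conflict with the lower bounds of order $n$ for minimization over a fixed Euclidean
ball \cite{DJWW}.

\gap

Several ingredients come from other fields. Exchanging the variance of a Gaussian for randomness in its center
underlies stochastic localization \cite{Eldan}, and the heat equation has been used to update the width in Gaussian
homotopy methods \cite{IWIT}. Skewing a symmetric vector by a random sign is the device of \cite{Azzalini} and of the
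Barker proposal \cite{LZ}. Section~\ref{sec:subspace} combines random embeddings \cite{REMBO} with an idea close to
the dimension reduction for Gaussian space in \cite{GKR}. The closest results with (nearly) dimension-free
numbers of function values that we know of concern different tasks: sampling a strongly log-concave density
with a Lipschitz convex term \cite{GLL}, and testing whether a function depends on few directions \cite{DMN}.

\gap

The next section states the problem and the solution concepts. Section~\ref{sec:hermite} collects facts on Gaussian
averages. Sections~\ref{sec:flip} and \ref{sec:subspace} present the approaches to stationary points and to local
minimizers, respectively. Section~\ref{sec:lower} contains the lower bounds.

\section{Problem Definition and Solution Concepts}

The piecewise optimization problem of \cite{CLP} is
\begin{equation}\label{eq:pop}
\operatorname*{\mbox{\bf minimize}}_{x\in X}\ \ c(x)+\sum_{k=1}^K\varphi_k(x)\,\Hv(g_k(x))
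\qquad\mbox{\bf subject to}\quad \sum_{\ell=1}^L\phi_\ell(x)\,\Hv(h_\ell(x))\le b .
\end{equation}
When $X$ is a polytope and the data are continuous, the objective and the constraint function are bounded on $X$.
Compose them with a continuous surjection $\pi:\R^n\to X$, such as the Euclidean projection, and rescale their
values to $[0,1]$. The result is an instance of
\begin{equation}\label{eq:general}
\operatorname*{\mbox{\bf minimize}}_{x\in\R^n}\ \Phi(x)\qquad\mbox{\bf subject to}\quad\Psi(x)\le b .
\end{equation}
Throughout, $Z$ is a standard Gaussian vector in $\R^n$, and
\[
\Phi_\sigma(x)\triangleq\E\,\Phi(x+\sigma Z),\qquad \Psi_\sigma(x)\triangleq\E\,\Psi(x+\sigma Z)
\]
are the averaged functions of {\sl width} $\sigma$. Norms of vectors and tensors are Euclidean. The letter $C$
denotes absolute constants that may change from line to line.

\gap

\noindent\fbox{\parbox{0.97\textwidth}{
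{\bf Blanket assumption:} The functions $\Phi,\Psi:\R^n\to[0,1]$ are Borel measurable. An {\sl evaluation} of $\Phi$
at $y$ returns a fresh random number in $[0,1]$ whose law depends only on $y$ and whose mean is $\Phi(y)$;
likewise for $\Psi$. We are given $\delta>0$ and a point $x^0$ with $\Psi_\sigma(x^0)\le b$ for all
$\sigma\in[\delta,2\delta]$.}}

\gap

Some remarks on this setting are in order.

\gap

$\bullet$ Without a functional constraint we take $\Psi=0$ and $b=0$, and $x^0$ is arbitrary.

\gap

$\bullet$ Exact evaluations are allowed. Random ones cover expected Heaviside losses and chance constraints,
with one scenario per evaluation and no assumption on the distribution of the scenarios.

\gap

$\bullet$ The number $\Phi_\sigma(x)$ is the expected value of the original objective at the randomized decision
$x+\sigma Z$. Averaging ignores null sets. For problems involving the $\ell_0$-function one should therefore include
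coordinatewise soft-thresholding in $\pi$, so that zero entries have positive probability.

\begin{definition}\rm
(a) A pair $(x,\sigma)$ is {\sl $\eps$-stationary} for $\Phi$ if $\|\sigma\nabla\Phi_\sigma(x)\|\le\eps$.

\gap

(b) A point $x$ is an {\sl $(\eps,R)$-local minimizer} of (\ref{eq:general}) at width $\delta$ if
$\Psi_\delta(x)\le b+\eps$ and
\[
\Phi_\delta(x)\le\Phi_\delta(y)+\eps\qquad\mbox{for all $y$ with $\|y-x\|\le R\delta$ and $\Psi_\delta(y)\le b$.}
\]
\end{definition}

Part (a) is a quantitative form of the mollifier stationarity of \cite{ENW}. It has a consequence that does not
mention the mollifier: $\Phi$ has no direction of steep descent on a box around $x$.

\begin{proposition}\label{pr:box}\rm
Let $(x,\sigma)$ be $\eps$-stationary, $0<\eps\le1$, and let ${\cal B}$ be the box with center $x$ and half-width
$\sigma\sqrt{2\log(48n/\eps^2)}$. Suppose that a unit vector $d$ and a scalar $\alpha\ge0$ satisfy
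$\Phi(y+td)\le\Phi(y)-\alpha t$ whenever $t\ge0$ and $y,\,y+td\in{\cal B}$. Then $\alpha\le3\eps/\sigma$.
\end{proposition}

\begin{proof}
Let $f(z)=\Phi(x+\sigma z)$, $S=d\cdot Z$ and $Z^*=Z-2Sd$. By reflection symmetry,
\[
d\cdot\sigma\nabla\Phi_\sigma(x)=\E[f(Z)S]=\tfrac12\,\E[(f(Z)-f(Z^*))S].
\]
Both $x+\sigma Z$ and $x+\sigma Z^*$ lie in ${\cal B}$, except on an event of probability $p\le\eps^2/12$. The
last integrand is at most $|S|$ on that event and at most $-2\alpha\sigma S^2$ off it. The Cauchy--Schwarz
inequality gives $-\eps\le-\alpha\sigma(1-\sqrt{3p})+\sqrt p/2\le-\alpha\sigma/2+\eps/2$.
\end{proof}

If $\Phi$ is locally Lipschitz, separation and the mean value theorem turn this into the statement that the convex
hull of the Clarke subgradients on ${\cal B}$ has an element of norm at most $3\eps/\sigma$. Thus our results also give
Goldstein stationarity on boxes, with a number of function values that is polylogarithmic in $n$.

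\section{A Digression: Gaussian Averages and Hermite Expansions}\label{sec:hermite}

We recall some standard facts; see \cite{Janson}. Define the Hermite tensors by
\begin{equation}\label{eq:generating}
\exp\left(y\cdot z-\tfrac12\|y\|^2\right)=\sum_{k\ge0}\frac{\langle H_k(z),y^{\otimes k}\rangle}{k!}.
\end{equation}
Fix $(x,\sigma)$ and put $f(z)\triangleq\Phi(x+\sigma z)$ and $G_k\triangleq\sigma^k\nabla^k\Phi_\sigma(x)$. Then
$f=\sum_kf_k$, where the polynomials $f_k\triangleq\langle G_k,H_k\rangle/k!$ are orthogonal for the Gaussian measure
and $f_k(-z)=(-1)^kf_k(z)$. Writing $\|\cdot\|_2$ for the Gaussian $L^2$-norm, we have
\begin{equation}\label{eq:parseval}
f_0=\Phi_\sigma(x),\qquad\|f_k\|_2^2=\frac{\|G_k\|^2}{k!},\qquad
\sum_{k\ge1}\|f_k\|_2^2=\operatorname{Var}f(Z)\le\frac14 .
\end{equation}
In particular $\|\nabla\Phi_\sigma\|\le1/(2\sigma)$. Mehler's formula states that
\begin{equation}\label{eq:mehler}
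\Phi_{\sigma\sqrt{1-r^2}}\,(x+r\sigma z)=\sum_{k\ge0}r^kf_k(z),\qquad 0\le r<1 .
\end{equation}
The series converges locally uniformly in $(r,z)$ and may be differentiated termwise. Finally, if $Z,Z'$ are jointly
Gaussian standard vectors with cross-covariance $tI$, then
\begin{equation}\label{eq:correlation}
\E[f_k(Z)f_k(Z')]=t^k\,\|f_k\|_2^2 .
\end{equation}

Our methods reduce the width as they proceed. The next lemma allows us to finish at exactly the prescribed width.

\begin{lemma}\label{lm:width}\rm
Let $\delta=\sigma\sqrt{1-r^2}$ with $0\le r\le\frac12$, and let $\wh x=x+r\sigma Z$. Then, for every $R>0$,
\[
\E\|\delta\nabla\Phi_\delta(\wh x)\|^2\le\|\sigma\nabla\Phi_\sigma(x)\|^2+r^2,
\qquad
\E\sup_{\|h\|\le R}|\Phi_\delta(\wh x+\sigma h)-\Phi_\sigma(x+\sigma h)|\le r\,e^{R^2}.
\]
\end{lemma}

\begin{proof}
We may assume $r>0$. The function $D(h)\triangleq\Phi_\delta(\wh x+\sigma h)-\Phi_\sigma(x+\sigma h)$ is entire.
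Differentiating (\ref{eq:mehler}) $j$ times in $z$ and dividing by $r^j$ gives
$\nabla^jD(0)=\sum_{k\ge1}r^kG_{j+k}[H_k(Z)]/k!$, where the brackets denote contraction in $k$ indices. The terms are
centered and orthogonal, so $\E\|\nabla^jD(0)\|^2=\sum_{k\ge1}r^{2k}\|G_{j+k}\|^2/k!$. For
$Q\triangleq\sum_{j\ge0}2^{-j}\|\nabla^jD(0)\|^2/j!$, the binomial theorem and (\ref{eq:parseval}) yield
\[
\E\,Q=\sum_{l\ge1}\|f_l\|_2^2\left[(\tfrac12+r^2)^l-2^{-l}\right]
\le\frac{r^2}{4}\,\max_{l\ge1}\,l\,(\tfrac34)^{l-1}\le\frac{r^2}2 .
\]
The first claim follows from $\sigma\nabla\Phi_\delta(\wh x)=G_1+\nabla D(0)$, $\E\nabla D(0)=0$ and
$\|\nabla D(0)\|^2\le2Q$. For the second, Taylor's series and the Cauchy--Schwarz inequality give
$|D(h)|\le e^{\|h\|^2}\sqrt Q$.
\end{proof}

\section{The Sign-Flip Approach}\label{sec:flip}

We first disregard the functional constraint. Choose an integer $N\ge1$ and a number $v\in(0,\frac14]$, which is
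the fraction of the variance that the method may spend. Put $\rho=\sqrt{v/N}$ and $\sigma_0=\delta/\sqrt{1-v}$.

\gap

\noindent{\bf The sign-flip method.} For $t=0,\dots,N-1$:
\begin{enumerate}
\item Draw a standard Gaussian vector $Z^t$, and let $Y_t$ be an evaluation of $\Phi$ at $x^t+\sigma_tZ^t$.
\item Set $U^t=-Z^t$ with probability $Y_t$, and $U^t=Z^t$ otherwise.
\item Set $x^{t+1}=x^t+\rho\,\sigma_tU^t$ and $\sigma_{t+1}=\sigma_t\sqrt{1-\rho^2}$.
\end{enumerate}
Return $(x^\tau,\sigma_\tau)$, where $\tau$ is independent and uniform on $\{0,\dots,N-1\}$.

\gap

Since $(1-\rho^2)^N\ge1-v$, all the widths lie in $[\delta,\sigma_0]\subset[\delta,2\delta]$. In place of the usual
descent inequality, whose second-order term carries the dimension, the method satisfies an identity.

\begin{lemma}\label{lm:identity}\rm
Let $(x^+,\sigma_+)$ be obtained from $(x,\sigma)$ by one iteration. Then $U$ has density
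$1-f(z)+f(-z)\le2$ with respect to the standard Gaussian measure, and
\[
\E\,\Phi_{\sigma_+}(x^+)=\Phi_\sigma(x)-2\sum_{k\ {\rm odd}}\rho^k\|f_k\|_2^2
\ \le\ \Phi_\sigma(x)-2\rho\,\|\sigma\nabla\Phi_\sigma(x)\|^2 .
\]
\end{lemma}

\begin{proof}
Since $\E[Y\mid Z]=f(Z)$, every bounded measurable $u$ satisfies
\[
\E\,u(U)=\E[(1-f(Z))u(Z)+f(Z)u(-Z)]=\E[u(Z)(1-f(Z)+f(-Z))].
\]
Take $u(z)=\Phi_{\sigma_+}(x+\rho\sigma z)$, which equals $\sum_k\rho^kf_k(z)$ by (\ref{eq:mehler}). As
$f(z)-f(-z)=2\sum_{k\ {\rm odd}}f_k(z)$, orthogonality gives the identity. Keeping only $k=1$ gives the inequality.
\end{proof}

\begin{theorem}\label{th:flip}\rm
Under the blanket assumption, the sign-flip method uses $N$ evaluations and has the following properties.

\gap

(a) $\E\,\Phi_{\sigma_\tau}(x^\tau)\le\Phi_{\sigma_0}(x^0)$ and
$\E\|\sigma_\tau\nabla\Phi_{\sigma_\tau}(x^\tau)\|^2\le1/(2\sqrt{vN})$. In particular, for $v=\frac14$,
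\[
\E\,\|\sigma_\tau\nabla\Phi_{\sigma_\tau}(x^\tau)\|^2\le N^{-1/2}.
\]

(b) If $N\ge64$, $v=N^{-1/3}$ and $\wh x=x^\tau+\sqrt{\sigma_\tau^2-\delta^2}\,Z$ with $Z$ independent, then
$\E\|\delta\nabla\Phi_\delta(\wh x)\|^2\le\frac32N^{-1/3}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:identity}, the sequence $\E\,\Phi_{\sigma_t}(x^t)$ is nonincreasing, and summation gives
$2\rho\sum_{t<N}\E\|\sigma_t\nabla\Phi_{\sigma_t}(x^t)\|^2\le1$. This proves (a). Part (b) follows from
Lemma~\ref{lm:width} with $r^2=1-\delta^2/\sigma_\tau^2\le v$.
\end{proof}

\subsection{The functional constraint}

We penalize the constraint by a function whose derivative can be sampled without bias. Let $\eta\in(0,\frac12]$,
$m=\lceil\eta^{-2}\log(1/\eta)\rceil$ and $\chi(u)\triangleq\min\{1,(u-b-\eta)_+/\eta\}$. For $u\in[0,1]$ let
$\bar B_u$ be the mean of $m$ independent bits of expectation $u$, and define
\[
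q(u)\triangleq\eta^{-1}\,\E\,\chi(\bar B_u),\qquad p(u)\triangleq\int_0^uq(u')\,du' .
\]
The bits can be coupled so that $\E|\bar B_u-\bar B_{u'}|=|u-u'|$; hence $q$ is $\eta^{-2}$-Lipschitz. Hoeffding's
inequality and $e^{-2m\eta^2}\le\eta^2$ give
\begin{equation}\label{eq:q}
q(u)\le\eta\quad\mbox{for }u\le b,\qquad\quad q(u)\ge\frac3{4\eta}\quad\mbox{for }u\ge b+3\eta .
\end{equation}

Run the sign-flip method with $v=\eta^2$ and the following change in Step 1. Evaluate $\Psi$ at $m$ independent
points distributed as $x^t+\sigma_tZ$, and round each value randomly to a bit with that mean. Let $\bar B$ be the
mean of these bits and put $\wh\lambda=\chi(\bar B)/\eta$. Then draw $Z^t$, take evaluations $Y^\Phi$ and $Y^\Psi$ of
the two functions at $x^t+\sigma_tZ^t$, and set
\[
Y_t=\frac{Y^\Phi+\wh\lambda\,Y^\Psi}{1+1/\eta}\in[0,1].
\]

\begin{theorem}\label{th:kkt}\rm
Under the blanket assumption, let $(x,\sigma)$ be the output of the modified method and let
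$\lambda=q(\Psi_\sigma(x))\in[0,1/\eta]$. Then
\[
\E\,\|\sigma\nabla\Phi_\sigma(x)+\lambda\,\sigma\nabla\Psi_\sigma(x)\|^2\le\frac2{\eta^2\sqrt N},\qquad
\E\,(\Psi_\sigma(x)-b)_+\le6\eta,
\]
and $\lambda\le\eta$ whenever $\Psi_\sigma(x)\le b$. Thus $O(\eps^{-4}\eta^{-6}\log(1/\eta))$ evaluations make the
first expectation at most $\eps^2$.
\end{theorem}

\begin{proof}
Write $u_t=\Psi_{\sigma_t}(x^t)$, $\lambda_t=q(u_t)$ and $P_t=\Phi_{\sigma_t}(x^t)+p(u_t)\ge0$, and condition on the
past. Since $\E\wh\lambda=\lambda_t$, Lemma~\ref{lm:identity} applies to the function
$(\Phi+\lambda_t\Psi)/(1+1/\eta)$. The density bound in that lemma, (\ref{eq:mehler}) and (\ref{eq:parseval}) also give
$\E(u_{t+1}-u_t)^2\le\rho^2/2$. From
$p(u_{t+1})\le p(u_t)+\lambda_t(u_{t+1}-u_t)+(u_{t+1}-u_t)^2/(2\eta^2)$ and $\rho^2=\eta^2/N$ we obtain
\[
\E\,P_{t+1}\le P_t-\frac{2\rho}{1+1/\eta}\,
\|\sigma_t\nabla\Phi_{\sigma_t}(x^t)+\lambda_t\sigma_t\nabla\Psi_{\sigma_t}(x^t)\|^2+\frac1{4N}.
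\]
As $u_0\le b$, (\ref{eq:q}) gives $P_0\le1+\eta\le\frac32$. Summation now yields the first bound, and also
$\E\,p(u_t)\le2$ for all $t$. The other two claims follow from (\ref{eq:q}), which implies
$p(u)\ge\frac3{4\eta}(u-b-3\eta)_+$.
\end{proof}

\section{The Random Subspace Approach: Local Minimizers}\label{sec:subspace}

We now turn from stationarity to minimality. Fix $(x,\sigma)$, a radius $R\ge1$ and an integer $M\ge16R^2$. Let
$\bZ$ be an $n\times M$ matrix of independent standard Gaussians. For $s\in\R^M$ with $\|s\|\le\frac12$, define
\[
x(s)\triangleq x+\sigma\bZ s,\qquad\sigma(s)\triangleq\sigma\sqrt{1-\|s\|^2},\qquad
\Theta(s)\triangleq\Phi_{\sigma(s)}(x(s)).
\]
Our moves will be $s=\kappa a$ with $a\in{\cal A}$, where
\[
\kappa\triangleq\frac1{4\sqrt M},\qquad{\cal A}\triangleq\{a\in\R^M\mid\|a\|\le8R\}.
\]
Such a move spends at most the fraction $4R^2/M$ of the variance. We show that these moves imitate every
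displacement of length at most $R\sigma$, and that $\Theta$ can be learned on all of them at once. The three lemmas
below apply equally to $\Psi$.

\begin{lemma}\label{lm:imitate}\rm
For every $h\in\R^n$ with $\|h\|\le R$ there is a random $a^*\in{\cal A}$, depending only on $h$ and $\bZ$, such that
$\E\,|\Theta(\kappa a^*)-\Phi_\sigma(x+\sigma h)|\le4R/\sqrt M$.
\end{lemma}

\begin{proof}
Write $h=\|h\|e$ with $\|e\|=1$, and let $u=\bZ^\top e$. By Chebyshev's inequality, $\|u\|^2<M/4$ has probability at
most $4/M$; in that case take $a^*=0$. Otherwise take $\kappa a^*=s\triangleq\|h\|u/\|u\|^2$. Then
$r\triangleq\|s\|\le2R/\sqrt M\le\frac12$, so $a^*\in{\cal A}$.

The matrix $\bZ-eu^\top$ is independent of $u$. Hence, given $u$, we have $\bZ s=h+rV$ with $V$ standard Gaussian in
$e^\perp$. Let $t$ be an independent standard normal variable and put
\[
\Theta'\triangleq\Phi_{\sigma(s)}\big(x+\sigma h+r\sigma(V+te)\big).
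\]
Formulas (\ref{eq:mehler}) and (\ref{eq:parseval}) at the point $x+\sigma h$ give
$\E[\,|\Theta'-\Phi_\sigma(x+\sigma h)|\mid u\,]\le r/2$. Moreover $|\Theta'-\Theta(s)|\le r|t|$, because
$\|\nabla\Phi_{\sigma(s)}\|\le1/\sigma$. The total error is at most $3R/\sqrt M+4/M\le4R/\sqrt M$.
\end{proof}

The next lemma is the central estimate. It says that $\Theta$ nearly has the mean value property of a harmonic
function, uniformly over the moves. Let $W$ be a standard Gaussian vector in $\R^M$. Define
$\theta(w)\triangleq\Theta(\kappa w)$ on the ball ${\cal W}\triangleq\{\|w\|\le2\sqrt M\}$ and $\theta\triangleq0$ outside it.

\begin{lemma}\label{lm:mean}\rm
$\displaystyle\E_{\bZ}\sup_{a\in{\cal A}}\big|\,\E_W\theta(a+W)-\Theta(\kappa a)\,\big|\le C\,e^{32R^2}M^{-1/4}$.
\end{lemma}

\begin{proof}
Put $R_1=8R$ and $k_0=\lfloor M^{1/4}\rfloor$. The left side is at most $1$, so we may assume that
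$k_0\ge2R_1^2$. By (\ref{eq:mehler}), uniformly on ${\cal W}$,
\[
\Theta(\kappa w)=\sum_{k\ge0}P_k(w),\qquad P_k(w)\triangleq\|\kappa w\|^kf_k(\bZ w/\|w\|).
\]
The generating function (\ref{eq:generating}) shows that $P_k$ is a real homogeneous polynomial of degree $k$ in $w$.
By (\ref{eq:correlation}),
\begin{equation}\label{eq:kernel}
\E_{\bZ}[P_k(w)P_k(w')]=\|f_k\|_2^2\left(\frac{w\cdot w'}{16M}\right)^k,\qquad\|f_k\|_2\le1 .
\end{equation}
Both sides are polynomials, so (\ref{eq:kernel}) also holds for complex $w,w'$ with the bilinear dot product.

We use two consequences of the Cauchy--Schwarz inequality. First, for $u\in L^2$,
\begin{equation}\label{eq:shift}
|\E\,u(a+W)|=\big|\E\big[u(W)\,e^{a\cdot W-\|a\|^2/2}\big]\big|\le e^{\|a\|^2/2}\,\|u\|_2 .
\end{equation}
Second, let $A$ be a standard complex Gaussian vector in $\mathbb{C}^M$, with $\E|A_j|^2=1$. For a polynomial
$P(w)=\sum_\alpha p_\alpha w^\alpha$ put $\|P\|_*^2\triangleq\sum_\alpha\alpha!\,|p_\alpha|^2=\E|P(A)|^2$. Then
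\begin{equation}\label{eq:fock}
|P(a)|\le e^{\|a\|^2/2}\|P\|_*,\qquad\mbox{and}\qquad
|P(a)|\le\frac{\|a\|^k}{\sqrt{k!}}\,\|P\|_*\ \ \mbox{if $P$ is homogeneous of degree $k$.}
\end{equation}
The difference to be estimated is $\sum_k\big[\E_W(P_k{\bf 1}_{\cal W})(a+W)-P_k(a)\big]$. We split it into three parts.

\gap

$\bullet$ {\sl Degrees $k>k_0$.} By (\ref{eq:kernel}), $\E\|P_k{\bf 1}_{\cal W}\|_2^2\le4^{-k}$. Also
$\E\|A\|^{2k}=k!\binom{M+k-1}{k}$, so (\ref{eq:kernel}) and (\ref{eq:fock}) give
\[
\E\sup_{\cal A}|P_k|^2\le\left(\frac{R_1^2}{16M}\right)^k\binom{M+k-1}k
\le\left(\frac{eR_1^2}{16}\Big(\frac1k+\frac1M\Big)\right)^k\le4^{-k}.
\]
With (\ref{eq:shift}), these degrees contribute at most $2e^{R_1^2/2}\,2^{-k_0}$.

\gap

$\bullet$ {\sl Removing ${\bf 1}_{\cal W}$ for $k\le k_0$.} We have
$\E(\|W\|^2/M)^{2k}=\prod_{j<2k}(1+2j/M)\le5^{2k}$, and $\mathbb{P}(W\notin{\cal W})\le1/M$ by Chebyshev's inequality.
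Therefore $\E\|P_k(1-{\bf 1}_{\cal W})\|_2^2\le(5/16)^kM^{-1/2}$. By (\ref{eq:shift}), removing the indicator from all
these terms costs at most $Ce^{R_1^2/2}M^{-1/4}$.

\gap

$\bullet$ {\sl The polynomials $D_k(a)\triangleq\E_WP_k(a+W)-P_k(a)$ for $k\le k_0$.} Here $D_0=0$. Let $W'$ be an
independent copy of $W$. Since $|D_k(A)|^2=D_k(A)D_k(\bar A)$, formula (\ref{eq:kernel}) gives
\[
\E\|D_k\|_*^2=\|f_k\|_2^2\,16^{-k}\ \E\big[X_1^k-X_2^k-X_3^k+X_4^k\big],
\]
where
\[
X_1=\frac{(A+W)\cdot(\bar A+W')}M,\quad X_2=\frac{(A+W)\cdot\bar A}M,\quad
X_3=\frac{A\cdot(\bar A+W')}M,\quad X_4=\frac{A\cdot\bar A}M .
\]
Each $X_i$ is an average of $M$ independent terms of mean $1$ and bounded variance. It is also a quadratic polynomial
in Gaussian variables. By hypercontractivity, the $L^k$-norm of such a polynomial is at most $Ck$ times its $L^2$-norm
\cite[Chapter 5]{Janson}, so $\|X_i-1\|_{L^k}\le Ck/\sqrt M$. As $k^2\le\sqrt M$, the binomial theorem gives
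\[
|\E X_i^k-1|\le(1+Ck/\sqrt M)^k-1\le Ck^2/\sqrt M .
\]
Thus $\E\|D_k\|_*\le Ck\,4^{-k}M^{-1/4}$. By (\ref{eq:fock}), these terms contribute at most $Ce^{R_1^2/2}M^{-1/4}$.

\gap

Adding the three parts proves the lemma.
\end{proof}

The mean value property lets one set of samples serve all the moves, through importance weights.

\begin{lemma}\label{lm:learn}\rm
Let $\beta\in(0,1)$ and $M\ge(Ce^{32R^2}/\beta)^4$, with $C$ large enough. From at most $CMe^{130R^2}\beta^{-4}$
evaluations one can form an explicit continuous function $\wh\Theta$ with
$\E\sup_{a\in{\cal A}}|\wh\Theta(a)-\Theta(\kappa a)|\le\beta$.
\end{lemma}

\begin{proof}
Draw independent copies $W^1,\dots,W^T$ of $W$. If $W^i\in{\cal W}$, let $Y_i$ be an evaluation of $\Phi$ at
$x(\kappa W^i)+\sigma(\kappa W^i)Z^i$, with a fresh Gaussian vector $Z^i$; otherwise let $Y_i=0$. Given $\bZ$, the pairs
$(W^i,Y_i)$ are independent and identically distributed, and $\E[Y_i\mid W^i,\bZ]=\theta(W^i)$. Put
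$L_a(w)=e^{a\cdot w-\|a\|^2/2}$, $B=3e^{64R^2}/\beta$ and
\[
\wh\Theta(a)\triangleq\frac1T\sum_{i=1}^TY_i\,\min\{L_a(W^i),B\}.
\]
For $a\in{\cal A}$, the conditional mean of $\wh\Theta(a)$ differs from $\E_W\theta(a+W)$ by at most
$\E L_a(W)^2/B\le\beta/3$.

To bound the fluctuation, note that $t\mapsto Y_i(\min\{e^t,B\}-1)$ is $B$-Lipschitz and vanishes at $0$. Let $\xi_i$
be independent uniform signs. Symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
\[
\E\sup_{a\in{\cal A}}\big|\wh\Theta(a)-\E[\wh\Theta(a)\mid\bZ]\big|
\le\frac1{\sqrt T}+\frac{4B}T\,\E\sup_{a\in{\cal A}}\Big|\sum_{i=1}^T\xi_i\big(a\cdot W^i-\tfrac12\|a\|^2\big)\Big|
\le\frac{CBR^2\sqrt M}{\sqrt T}.
\]
This is at most $\beta/3$ for $T$ of the stated size. By Lemma~\ref{lm:mean}, the remaining error is at most $\beta/3$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{th:local}\rm
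There is an absolute constant $C$ with the following property. Under the blanket assumption, for every $R\ge1$ and
$\eps\in(0,\frac12]$, a randomized method using at most
\[
\big(e^{R^2}/\eps\big)^C
\]
evaluations returns, with probability at least $1-\eps$, an $(\eps,R)$-local minimizer $\wh x$ of (\ref{eq:general}) at
width $\delta$ that also satisfies $\Phi_\delta(\wh x)\le\max_{\sigma\in[\delta,2\delta]}\Phi_\sigma(x^0)+\eps$.
\end{theorem}

\begin{proof}
Put $\eta=\eps/8$, $J=\lfloor1/\eta\rfloor+1$ and $\beta=\eps\eta^2/10$. Choose $M$ as in Lemma~\ref{lm:learn}, and so
large that $4R/\sqrt M\le\beta$ and that $v\triangleq4JR^2/M$ satisfies $\sqrt v\,e^{R^2}\le\beta$. This is possible
with $M\le(e^{R^2}/\eps)^C$.

\gap

{\sl The method.} Start from $x^0$ with width $\sigma_0=\delta/\sqrt{1-v}$ and perform at most $J$ rounds. In a round at
$(x,\sigma)$, draw a new matrix $\bZ$ and form the estimates $\wh\Theta^\Phi$ and $\wh\Theta^\Psi$ of Lemma~\ref{lm:learn}
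for the two functions. Look for $a\in{\cal A}$ with
\begin{equation}\label{eq:test}
\wh\Theta^\Psi(a)\le b+3\eta\qquad\mbox{and}\qquad\wh\Theta^\Phi(a)\le\wh\Theta^\Phi(0)-3\eta .
\end{equation}
If there is one, move to $(x(\kappa a),\sigma(\kappa a))$; otherwise stop. Each move multiplies $\sigma^2$ by at least
$1-4R^2/M$, so the last pair $(x,\sigma)$ has $\delta\le\sigma\le\sigma_0$. Return
$\wh x=x+\sqrt{\sigma^2-\delta^2}\,Z$. The number of evaluations is as claimed.

\gap

{\sl The errors.} At the start of a round, let $h^*$ minimize $\Phi_\sigma(x+\sigma h)$ over the compact set
\[
{\cal H}\triangleq\{h\mid\|h\|\le R,\ \Psi_\sigma(x+\sigma h)\le b+\eta\},
\]
if this set is nonempty. The vector $h^*$ is determined before $\bZ$ is drawn. Let $a^*$ correspond to it by
Lemma~\ref{lm:imitate}. Each round involves at most four errors, namely those of Lemmas~\ref{lm:imitate} and
\ref{lm:learn} for $\Phi$ and for $\Psi$. The last step involves two more, the suprema in Lemma~\ref{lm:width} with
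$r^2\le v$. Each error has conditional mean at most $\beta$. By Markov's inequality they are all at most $\eta$, except
with probability at most $(4J+2)\beta/\eta\le\eps$. Assume from now on that they are.

\gap

{\sl The conclusion.} By (\ref{eq:test}), every move lowers $\Phi_\sigma(x)$ by at least $\eta$ and leads to a pair with
$\Psi_\sigma(x)\le b+4\eta$. There are thus fewer than $J$ moves, and the method stops because (\ref{eq:test}) has no
solution. If ${\cal H}\ne\emptyset$ in that round, then $a^*$ satisfies the first inequality of (\ref{eq:test}) and must
violate the second. Hence, for all $h\in{\cal H}$,
\[
\Phi_\sigma(x+\sigma h)\ge\Phi_\sigma(x+\sigma h^*)\ge\wh\Theta^\Phi(a^*)-2\eta>\wh\Theta^\Phi(0)-5\eta\ge\Phi_\sigma(x)-6\eta .
\]
Now let $\|y-\wh x\|\le R\delta$ and $\Psi_\delta(y)\le b$, and write $y=\wh x+\sigma h$. Then $h\in{\cal H}$, and so
\[
\Phi_\delta(y)\ge\Phi_\sigma(x+\sigma h)-\eta>\Phi_\sigma(x)-7\eta\ge\Phi_\delta(\wh x)-\eps .
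\]
Finally, $\Psi_\delta(\wh x)\le b+5\eta$ and $\Phi_\delta(\wh x)\le\Phi_{\sigma_0}(x^0)+\eta$.
\end{proof}

{\bf Remark.} The theorem counts evaluations. Deciding (\ref{eq:test}) is a nonconvex problem in $M$ variables, and we
do not claim that it can be solved in time polynomial in $1/\eps$. It does not involve $n$, however, and all the other
work is linear in $n$. The methods of Section~\ref{sec:flip} have no such subproblem. \hfill$\Box$

\subsection{An illustrative example}

Consider the objective of linear classification and treatment learning,
\[
\Phi(x)=\sum_{k=1}^Kw_k\,\Hv(g_k(x)),\qquad w_k\ge0,\quad\sum_{k=1}^Kw_k\le1,
\]
where each $g_k$ is affine with a gradient of unit length. Then $\Phi_\delta(x)=\sum_kw_kF(g_k(x)/\delta)$, with $F$ the
standard normal distribution function. Although $\delta Z$ has length about $\delta\sqrt n$, averaging blurs each
discontinuity only over a width of order $\delta$.

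Given a margin $\mu>0$ and a factor $j\ge1$, take $\delta=\mu/\sqrt{2\log(1/\eps)}$ and $R=j\mu/\delta$. Then
$F(t/\delta)\le\Hv(t+\mu)+\eps$. Theorem~\ref{th:local} yields, with probability at least $1-\eps$, a point $\wh x$ with
\[
\E_Z\,\Phi(\wh x+\delta Z)\ \le\ \min_{\|y-\wh x\|\le j\mu}\ \sum_{k=1}^Kw_k\,\Hv(g_k(y)+\mu)+2\eps .
\]
The left side is the true loss of a randomized rule. It is within $2\eps$ of the best margin loss among all rules
within distance $j\mu$ of $\wh x$. The method uses $\eps^{-O(j^2)}$ values of the loss, whatever $n$ and $K$ are, and
never sees the functions $g_k$.

\section{Lower Bounds}\label{sec:lower}

The following bounds hold for exact evaluations and for the simplest instances of (\ref{eq:pop}): $X=\R^n$, no
functional constraint, and $\Phi=\Hv(g)$. Such instances satisfy the sign condition of \cite{CLP}.

\begin{theorem}\label{th:lower}\rm
There are absolute constants $c_1,R_0>0$ such that the following statements hold for every randomized method that
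uses at most $N\ge1$ evaluations.

\gap

(a) Let $n\ge\max\{\sqrt N,8000\}$, and let the method return $(x,\sigma)$ with $\sigma\in[\delta,2\delta]$. There is a
periodic, continuous, piecewise affine $g$ for which $\|\sigma\nabla\Phi_\sigma(x)\|\ge c_1N^{-1/4}$ with probability at
least $\frac15$.

\gap

(b) Let $R\ge R_0$ and $N\le e^{R^2/400}$, and let $n$ be sufficiently large in terms of $R$. There is a trigonometric
polynomial $g$ for which the output is not a $(\frac12,R)$-local minimizer at width $\delta$, with probability at least
$\frac12$.
\end{theorem}

\begin{proof}
By scaling, let $\delta=1$. We draw the instance at random. By averaging, it suffices to prove the probability bounds
for deterministic methods. Let $w=(a_i,b_i)_{i\le n}$ be standard Gaussian in $\R^{2n}$, and put
\[
\Gamma(y)\triangleq n^{-1/2}\sum_{i=1}^n(a_i\cos y_i+b_i\sin y_i).
\]
For each $y$, $\Gamma(y)$ is the inner product of $w$ with a unit vector. Moreover,
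\begin{equation}\label{eq:field}
\|\nabla\Gamma\|\le\|w\|/\sqrt n,\qquad\E_Z\Gamma(y+\sigma Z)=e^{-\sigma^2/2}\,\Gamma(y),\qquad
n\|\nabla\Gamma(y)\|^2=\|w\|^2-\|\Pi_yw\|^2,
\end{equation}
where $\Pi_y$ is the orthogonal projection of rank $n$ onto the directions $(\cos y_i,\sin y_i)$ in the $n$ coordinate
planes.

\gap

(a) Let $\Lambda(t)=1/(1+e^{-t})$, $\gamma=10^{-4}N^{-1/4}$ and $p(y)=\Lambda(\gamma\Gamma(y))$. Suppose first that a
query at $y$ returns a fresh bit of mean $p(y)$.

\gap

{\sl The posterior law.} The likelihood of the answers is log-concave in $w$. So after any $t$ queries the posterior
density is a standard Gaussian density times a log-concave function. The Brascamp--Lieb inequality \cite{BL} gives
$\operatorname{Var}_tu\le\E_t\|\nabla_wu\|^2$ for smooth $u$. In particular the posterior covariance of $w$ is at most $I$.

Let $m_t$ be the posterior mean of $w$, let $y$ be the next query, and write $p=p(y)$ and $\bar p=\E_t\,p$. Then
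\[
\|\operatorname{Cov}_t(w,p)\|^2\le\operatorname{Var}_t\,p\le\gamma^2\,\E_t[p^2(1-p)^2]\le\tfrac14\gamma^2\,\bar p(1-\bar p).
\]
By Bayes' rule, $m_{t+1}-m_t$ equals $\operatorname{Cov}_t(w,p)/\bar p$ with probability $\bar p$, and
$-\operatorname{Cov}_t(w,p)/(1-\bar p)$ otherwise. These martingale increments have second moment at most $\gamma^2/4$.
Hence $\E\|m_N\|^2\le N\gamma^2/4$.

\gap

{\sl The output.} Since $x$ is a function of the answers,
\[
\E(\gamma\Gamma(x))^2\le\gamma^2(1+N\gamma^2/4)\le10^{-7},\qquad\E\|\Pi_xw\|^2\le n+N\gamma^2/4\le1.1\,n .
\]
By Markov's inequality, $\|\Pi_xw\|^2\le1.65\,n$ with probability at least $\frac13$. By Chebyshev's inequality,
$1.9\,n\le\|w\|^2\le2.1\,n$ except with probability $400/n\le\frac1{20}$. In view of (\ref{eq:field}), with probability at
least $\frac14$ we have
\[
|\gamma\Gamma(x)|\le1,\qquad\|\nabla\Gamma(x)\|\ge\tfrac12,\qquad\sup_y\|\nabla\Gamma(y)\|\le2 .
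\]
On this event, the Gaussian Poincar\'e inequality gives $\E_Z|\Gamma(x+\sigma Z)-e^{-\sigma^2/2}\Gamma(x)|\le4$. The
averaged function of $p$ has gradient
$\nabla p_\sigma(x)=\gamma\,\E_Z[\Lambda'(\gamma\Gamma(x+\sigma Z))\nabla\Gamma(x+\sigma Z)]$. Since $|\Lambda''|\le1$,
\[
\|\nabla p_\sigma(x)\|\ge\gamma\,\Lambda'\big(\gamma e^{-\sigma^2/2}\Gamma(x)\big)\,e^{-\sigma^2/2}\|\nabla\Gamma(x)\|-8\gamma^2
\ge\tfrac12\gamma\Lambda'(1)e^{-2}-8\gamma^2\ge\frac\gamma{100}.
\]

{\sl Removing the noise.} Divide the torus $(\R/2\pi\mathbb{Z})^n$ into $k^n$ congruent open cubes. Given $w$, assign
independent bits to the cubes, with means equal to the values of $p$ at their centers. Let $g$ be the distance to the
boundary of the cube on cubes with bit $1$, and zero elsewhere. Extend $g$ periodically and put $\Phi=\Hv(g)$.

A query on a boundary, or in a cube of the torus visited before, reveals nothing. Any other query returns a fresh bit
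with the mean of $p$ at a center. So the preceding analysis applies to the output of the method on $\Phi$.

Let $d_\nu$, $\nu\in\mathbb{Z}^n$, be the Fourier coefficients of $\Phi-p$. They are bounded by $1$. Given $w$, each has
variance at most $k^{-n}$ and a mean that tends to zero as $k\to\infty$. By dominated convergence,
\[
\E\sup_{y,\ \sigma\ge1}\|\nabla\Phi_\sigma(y)-\nabla p_\sigma(y)\|\le\sum_\nu\|\nu\|\,e^{-\|\nu\|^2/2}\,\E|d_\nu|\longrightarrow0 .
\]
For large $k$, therefore, $\|\sigma\nabla\Phi_\sigma(x)\|\ge\gamma/200$ with probability at least $\frac15$.

\gap

(b) Let $s=R/10$ and $g=s-\Gamma$. Run the method with all answers equal to $1$. This produces at most $N$ queries and
an output $x$ that do not depend on $w$. The true run is the same, except with probability at most
$Ne^{-s^2/2}\le e^{-s^2/4}$. Also $|\Gamma(x)|\le s$, except with probability at most $2e^{-s^2/2}$. As $n\to\infty$ we
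have, in probability,
\[
\|\nabla\Gamma(x)\|\to1,\qquad\|w\|^2/n\to2,\qquad
\sup_y\|\nabla^2\Gamma(y)\|_{\rm op}\le n^{-1/2}\max_i\sqrt{a_i^2+b_i^2}\to0 .
\]
So for large $R$ and $n$, with probability at least $\frac12$, these two events occur, $\Gamma$ is $2$-Lipschitz, and
$y=x+R\,\nabla\Gamma(x)/\|\nabla\Gamma(x)\|$ satisfies $\Gamma(y)\ge8s$. By (\ref{eq:field}), the mean of $\Gamma(x+Z)$
is then at most $0.61s$, and that of $\Gamma(y+Z)$ is at least $4s$. Both variances are at most $4$. Chebyshev's
inequality gives $\Phi_1(x)-\Phi_1(y)\ge1-C/s^2>\frac12$.
\end{proof}

Theorems~\ref{th:flip}(a) and \ref{th:lower}(a) together determine the minimax rate. For $n\ge\max\{\sqrt N,8000\}$ and
widths in $[\delta,2\delta]$, the least worst-case value of $\E\|\sigma\nabla\Phi_\sigma(x)\|^2$ attainable with $N$
evaluations is of order $N^{-1/2}$.

\section{Concluding Remarks}

For the question of \cite{CLP} on attainable solutions, our results give an answer at every fixed width. Approximate
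local minimizers of the averaged problem, and not only stationary points, can be found for all bounded instances with
a feasible start. The number of function values needed does not depend on the size of the problem.

The guarantees concern the averaged problem, or equivalently Gaussian randomized decisions, and the tolerances are
relative to the range of the functions. We do not compute exact local minimizers of (\ref{eq:pop}). Two quantitative
questions remain open. When the width must equal $\delta$, the best mean square stationarity rate lies between
$N^{-1/2}$ and $N^{-1/3}$. We also do not know whether the conclusion of Theorem~\ref{th:local} can be reached, for
fixed $R$, with a running time that is polynomial in $1/\eps$.

\end{document}
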